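\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\VAPS}{\mathrm{VAPS_G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}
\title[Minimal apolar schemes to quadric powers]{Minimal apolar schemes to arbitrary powers of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a nondegenerate quadric in $n+1$ variables, and let $X(n,r)$ be the Grassmannian compactification of the variety of schemes of minimal length apolar to $q^r$. We prove that $X(2,r)$ is the tangent developable of a rational normal curve for every $r\geq 3$, and that for every $r\geq 2$ the variety $X(3,r)$ has $\lceil r/2\rceil$ components of dimension $5$ and two further components of dimension $r+3$. Kapustka, Kapustka and Ranestad treated the first exponent in each range. Their conjecture that for larger $n$ or $r$ the variety is a single orbit turns out to be false in every case. For $n\geq 4$ we find the order of growth of $\dim X(n,r)$ in $r$, and its exact leading term as a function of $n$.
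\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $n+1$, and let $T=\Sym V^*$ act on $S=\Sym V$ by differentiation. A finite scheme $\Gamma\subset\PP^n=\PP(V)$ is \emph{apolar} to a form $f\in S$ if its homogeneous ideal $I_\Gamma\subset T$ annihilates $f$. We take $f=q^r$, where $q\in S_2$ is nondegenerate, and assume throughout that $n\geq 2$ and $r\geq 2$.

The shortest schemes apolar to $q^r$ have length
$$N=\binom{n+r}{n},$$
see \cite{Fl22} for $n=2$ and \cite[Proposition 1.1]{KKR} in general. We call them \emph{minimal apolar schemes}. Such a scheme is determined by the space $I_{\Gamma,r+1}$. These spaces form a subset $X^\circ(n,r)$ of a Grassmannian, whose closure, with the reduced structure, is the variety
$$X(n,r)=\VAPS(q^r,N)$$
of Kapustka, Kapustka and Ranestad \cite{KKR}. Apart from the exponent $r=1$, for which we refer to \cite{JRS}, it has been described in three cases:
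\begin{itemize}
\item $X(2,2)$ is the Mukai--Umemura threefold \cite{MU,Muk};
\item $X(2,3)$ is the tangent developable of a rational normal curve of degree $20$ \cite[Theorem 1.4]{KKR};
\item $X(3,2)$ has three components, all of dimension five \cite[Theorem 1.5]{KKR}.
\end{itemize}
The last two results rest on computer calculations. We extend both to all higher exponents, with proofs that can be checked by hand.

Let $\rho=q^{-1}\in T_2$ be the inverse quadratic form, let $(\ ,\ )$ be the symmetric bilinear form on $V$ with $(v,v)=\rho(v)$, and let $Q^{-1}=\{\rho=0\}$. We write $\mathbb T_p$ for the tangent hyperplane to $Q^{-1}$ at $p$. Every $p\in Q^{-1}$ supports a distinguished minimal apolar scheme, the \emph{tautological scheme} $\Gamma_0(p)$. Let $K(v,v')$ be the coefficient of $s^r$ in
\begin{equation}\label{defK}
\bigl(1-2(v,v')s+\rho(v)\rho(v')s^2\bigr)^{-(n+1)/2}.
\end{equation}
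This is the homogenized Gegenbauer polynomial $C_r^{(n+1)/2}$. Two points of $\PP^n$ are \emph{conjugate} if $K$ vanishes on them. In three and four variables the minimal apolar schemes are classified as follows.

\begin{proposition}\label{classification}
Let $n=2$ and $r\geq 3$, or $n=3$ and $r\geq 2$.
\begin{enumerate}
\item The support of a minimal apolar scheme contains exactly one point $p$ of $Q^{-1}$. Away from $p$ the scheme consists of at most $n-1$ reduced and pairwise conjugate points of $\mathbb T_p$.
\item Given $p\in Q^{-1}$ and pairwise conjugate points $v_1,\dots,v_s\in\mathbb T_p\setminus Q^{-1}$, where $1\leq s\leq n-1$, exactly one minimal apolar scheme $\Gamma(p;v_1,\dots,v_s)$ has support $\{p,v_1,\dots,v_s\}$.
\item If $n=2$, the only minimal apolar scheme with support $\{p\}$ is $\Gamma_0(p)$. If $n=3$, those with support $\{p\}$ form two affine spaces of dimension $r+1$, which meet only in $\Gamma_0(p)$.
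\end{enumerate}
\end{proposition}

\begin{theorem}\label{ternary}
For every $r\geq 3$ the variety $X(2,r)$ equals $X^\circ(2,r)$, and in the Pl\"ucker embedding it is the tangent developable of a rational normal curve of degree $(r+1)(r+2)$.
\end{theorem}

Our main result concerns four variables.

\begin{theorem}\label{quaternary}
For every $r\geq 2$ the variety $X(3,r)$ has dimension $r+3$ and exactly $\lceil r/2\rceil+2$ irreducible components.
\begin{enumerate}
\item Two components have dimension $r+3$. Each is the closure of a bundle of affine $(r+1)$-spaces over $Q^{-1}$ that parameterizes local schemes.
\item The remaining components have dimension $5$ and correspond to the squares $\xi$ of the roots of $C_r^2$. The component of $\xi$ is the closure of the set of schemes $\Gamma(p;v_1,v_2)$ with $(v_1,v_2)^2=\xi\rho(v_1)\rho(v_2)$.
\end{enumerate}
\end{theorem}

The tautological schemes form one orbit of $SO(V)$, of dimension $n-1$. In \cite[Conjecture 2.3]{KKR} this orbit is predicted to be all of $X(n,r)$ unless $(n,r)$ is $(2,2)$, $(2,3)$, $(3,2)$ or $(4,2)$. We show in Corollary \ref{conjfalse} that it never is. The dimension of $X(n,r)$ is the subject of \cite[Question 2.2]{KKR}. The two theorems above determine it for $n\leq 3$, and the next one gives an asymptotic answer for larger $n$. Put
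$$c_r=\sum_{i=0}^{s}\binom{2r+1}{i}\quad\text{if } r=2s+1,\qquad c_r=2\sum_{i=0}^{s}\binom{2r}{i}\quad\text{if } r=2s+2.$$

\begin{theorem}\label{dimension}
For all $n\geq 4$ and $r\geq 2$,
\begin{equation}\label{bounds}
\frac12\binom{r+n-2}{n-2}\leq\dim X(n,r)\leq\binom{2r+n-1}{n-2},
\end{equation}
so the dimension has order $r^{n-2}$ when $n$ is fixed. When $r\geq 2$ is fixed and $n\to\infty$,
\begin{equation}\label{asymptotic}
\dim X(n,r)=\frac{c_r}{(2r+1)!}\Bigl(\frac n2\Bigr)^{2r+1}+O\bigl(n^{2r+1/2}\bigr).
\end{equation}
\end{theorem}

For example, $\dim X(n,2)\sim n^5/1920$. We do not find the exact dimension for $n\geq 4$. Nor do we study the unsaturated ideals on the boundary of $X(3,r)$ or the degrees of its components, which are considered in \cite{KKR} for $r=2$.

Section \ref{polarity} relates $K$ to minimal apolar schemes, and Section \ref{unfolding} gives equations for affine open subsets of $X(n,r)$. Ternary and quaternary quadrics occupy Sections \ref{secternary} and \ref{secquaternary}. In the latter the main tool is the Newton polygon of the dual generator of a local scheme. Theorem \ref{dimension} is proved in Section \ref{secdimension}.

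\section{Minimal apolar schemes and higher order polarity}\label{polarity}

The functional $g\mapsto g(q^r)$ on $T_{2r}$ is $O(V)$-invariant. It is therefore a nonzero multiple of the functional $\Lambda$ that averages over the unit sphere of a Euclidean real form of $V$. A scheme $\Gamma$ is apolar to $q^r$ if and only if $\Lambda(I_{\Gamma,2r})=0$. The bilinear form $\Lambda(gh)$ on $T_r$ is positive definite on real forms, hence nondegenerate.

The next lemma is standard in the theory of spherical designs, cf.\ \cite{DGS}. It shows that our notion of conjugacy extends the one used for quartics in \cite[Section 4.2]{KKR}.

\begin{lemma}\label{kernel}
If $(e_i)$ and $(e_i^*)$ are dual bases of $T_r$ for this form, then $K=\sum e_i\otimes e_i^*$.
\end{lemma}
\begin{proof}
The tensor $\tilde K=\sum e_i\otimes e_i^*$ is $O(V)$-invariant. On unit vectors it is thus a polynomial $k(\tau)$ in $\tau=(v,v')$, of degree at most $r$ and with the parity of $r$. It satisfies $\Lambda(\tilde K(v,\cdot)h)=h(v)$ for $h\in T_r$. Let $v$ be a real unit vector, let $j\leq r-2$ with $j\equiv r \pmod 2$, and take $h=(\rho-(v,\cdot)^2)(v,\cdot)^j\rho^{(r-2-j)/2}$. We obtain
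$$\int_{-1}^1k(\tau)\tau^j(1-\tau^2)^{n/2}d\tau=0.$$
For the other $j<r$ this holds by parity. So $k$ is a multiple of $C_r^{(n+1)/2}$. Finally $k(1)=\Lambda(\sum e_ie_i^*)=N=C_r^{(n+1)/2}(1)$.
\end{proof}

The roots of a Gegenbauer polynomial are real and simple. From \eqref{defK} we also read off
\begin{equation}\label{Kfacts}
K(v,v)=N\rho(v)^r,\qquad K(v,v')\equiv C\,(v,v')^r \pmod{\rho(v)\rho(v')},\quad C\neq 0.
\end{equation}

By a \emph{chart} we mean a system of coordinates $z_1,\dots,z_{n-1},w,t$ in which
$$\rho=\rho_0(z)-wt,$$
together with the affine space $\AAA^n=\{t=1\}$. Its origin $p$ lies on $Q^{-1}$, and $\mathbb T_p=\{w=0\}$. For given $p$, the hyperplane $\{t=0\}$ can be any tangent hyperplane not through $p$. So every finite scheme lies in a chart, and the origin may be prescribed.

Let $P=\CC[z,w]$. We write $P_d$ for the forms of degree $d$ and identify $P_{\leq d}$ with $T_d$. Give $z_i$, $w$, $t$ the \emph{weights} $1$, $2$, $0$. Since $\Lambda$ is invariant under $(z,w,t)\mapsto(z,sw,s^{-1}t)$, it kills every monomial of $P_{\leq 2r}$ whose weight is not $2r$.

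Let $\Gamma$ be a minimal apolar scheme. By nondegeneracy $I_{\Gamma,r}=0$, so $T_r\to H^0(\mathcal O_\Gamma(r))$ is an isomorphism. Hence $T_{2r}\to H^0(\mathcal O_\Gamma(2r))$ is onto, and $\Lambda$ descends to a functional $\Lambda_\Gamma$ on its target. If $\Gamma'$ is a union of connected components of $\Gamma$, let $\Lambda_{\Gamma'}$ be the restriction of $\Lambda_\Gamma$ to the summand $H^0(\mathcal O_{\Gamma'}(2r))$. In any chart that contains $\Gamma'$ we regard $\Lambda_{\Gamma'}$ as a functional on $P$. Evaluation at a point $v$ is denoted by $\delta_v$.

\begin{lemma}\label{frobenius}
In a chart that contains $\Gamma'$, the following hold.
\begin{enumerate}
\item A polynomial $h$ vanishes on $\Gamma'$ if and only if $\Lambda_{\Gamma'}(hP)=0$.
\item $(\Lambda_{\Gamma'}\otimes\Lambda_{\Gamma'})(K\cdot f\otimes g)=\Lambda_{\Gamma'}(fg)$ for all $f,g\in P$.
\item $K$ vanishes on the scheme $\Gamma'\times(\Gamma\setminus\Gamma')$. In particular, if $p\in\Gamma\cap Q^{-1}$, then $\Gamma$ is supported in $\mathbb T_p$.
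\item The trace of multiplication by $h$ on $\mathcal O_{\Gamma'}$ is $\tr h=N\Lambda_{\Gamma'}(h\rho^r)$.
\item $\Gamma$ is reduced at a point $v\in\Gamma'$ if and only if $v\notin Q^{-1}$, and then $\Lambda_{\{v\}}=\delta_v/K(v,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $\Lambda_\Gamma(fg)$ on $H^0(\mathcal O_\Gamma(r))\cong T_r$ is nondegenerate, and the summands of different components are orthogonal. This gives (1). We may choose the bases in Lemma \ref{kernel} compatibly with these summands. Then (2) and (3) are immediate, the last claim by \eqref{Kfacts}. Moreover $\tr h=\sum\Lambda_{\Gamma'}(he_ie_i^*)$, which is (4).

Now apply (4) to the component at $v$. If it is reduced, then $1=N\rho(v)^r\Lambda_{\{v\}}(1)$. If $\rho(v)\neq0$, then the trace form of the component is nondegenerate, so the component is reduced.
\end{proof}

A \emph{tight spherical $(2r+1)$-design} in $S^n$ is a set of $2N$ unit vectors in $\RR^{n+1}$ over which every polynomial of degree at most $2r+1$ has the same average as over the sphere. By results of Delsarte--Goethals--Seidel and Bannai--Damerell \cite{DGS,BD}, collected in \cite[Proposition 9.2]{Rez}, such a design with $n,r\geq2$ can exist only in the following cases: $r=2$ and $n+1$ is $3$ or $m^2-2$ with $m$ odd; $r=3$ and $n+1=3m^2-4$; or $(n,r)=(23,5)$.

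Reznick \cite{Rez} related these designs to real decompositions of $q^r$ into $N$ powers. Flavi \cite{Fl24} showed that the vectors in a complex decomposition of this length are nonisotropic and have equal weights. We need one further step.

\begin{proposition}\label{designs}
If a minimal apolar scheme is disjoint from $Q^{-1}$, then $S^n$ contains a tight spherical $(2r+1)$-design. In particular, every minimal apolar scheme meets $Q^{-1}$ when $n=2$, $r\geq3$ and when $n=3$, $r\geq 2$.
\end{proposition}
\begin{proof}
By Lemma \ref{frobenius} the scheme consists of pairwise conjugate points $v_1,\dots,v_N$. After scaling them so that $\rho(v_i)=1$, we have $\Lambda=\frac1N\sum\delta_{v_i}$ on $T_{2r}$. The Gram matrix $G$ of the $v_i$ is real, because its off-diagonal entries are roots of a Gegenbauer polynomial. From
$$\Lambda\bigl(\rho^{r-1}(u,\cdot)(u',\cdot)\bigr)=\frac{(u,u')}{n+1}$$
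we get $G^2=\frac N{n+1}G$. So $G$ is positive semidefinite of rank $n+1$, and the $v_i$ lie in a Euclidean real form of $V$. The vectors $\pm v_i$ form the required design.
\end{proof}

\section{An affine unfolding of the tautological scheme}\label{unfolding}

Fix a chart. Let $\Delta$ be the operator in the variables $z$ for which $\Delta-\partial_w\partial_t$ is a multiple of the Laplacian of $\rho$. Thus $\Delta=\frac14\partial_z^2$ if $\rho_0=z^2$, and $\Delta=\partial_x\partial_y$ if $\rho_0=xy$. Define $D:P_d\to P_{d-1}$ by
$$D(gw^l)=\frac{(\Delta g)\,w^{l+1}}{l+1},\qquad g\in\CC[z].$$
This operator preserves weights. Let $K_0\in\CC[z]_r\otimes\CC[z]_r$ be the result of setting $t=t'=0$ in $K$. Setting $w=w'=0$ gives the same tensor. For $a\in P_{2r+1}^*$ and $f,g\in P_{r+1}$ put
\begin{equation}\label{Phi}
\Phi_a(f,g)=(a\otimes a)(K_0\cdot f\otimes g)-a(fDg+gDf),
\end{equation}
$$\hat f=\sum_{j\geq0}\frac{t^jD^jf}{j!}\in T_{r+1},\qquad k_af=(\mathrm{id}\otimes a)\bigl(K|_{t'=0}\cdot 1\otimes f\bigr)\in P_{\leq r}.$$

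A bilinear form $\Phi$ on $P_{r+1}$ is \emph{Hankel} if its value on two monomials depends only on their product. An equivalent condition is that $\Phi(ug,u'h)=\Phi(u'g,uh)$ for all $u,u'\in P_1$ and $g,h\in P_r$. Let
$$Y=\{a\in P_{2r+1}^*\mid \Phi_a\text{ is Hankel}\}.$$
The following proposition makes the flat extension criterion for moment matrices \cite{CF,BCMT} explicit for $q^r$.

\begin{proposition}\label{chart}
The map $\Gamma\mapsto a=\Lambda_\Gamma|_{P_{2r+1}}$ is a bijection from the set of minimal apolar schemes in $\AAA^n$ to $Y$, and it identifies $Y$ with an open subset of $X(n,r)$. The ideal of $\Gamma$ in $P$ is generated by the polynomials $\hat f-k_af$ with $f\in P_{r+1}$, and $\Lambda_\Gamma(fg)=\Phi_a(f,g)$ for $f,g\in P_{r+1}$.
\end{proposition}
\begin{proof}
Let $a\in P_{2r+1}^*$ be arbitrary, and let $\lambda$ be the functional on $P_{\leq 2r+1}$ given by $\Lambda$ and $a$. Define a projection $\pi:P_{\leq r+1}\to P_{\leq r}$ by $\Lambda(\pi f\cdot g)=\lambda(fg)$ for all $g\in P_{\leq r}$. For $u\in P_1$, the operator $M_ug=\pi(ug)$ on $P_{\leq r}$ is self-adjoint.

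If $a$ comes from $\Gamma$, then $\pi$ is reduction modulo the ideal of $\Gamma$. So the $M_u$ commute. The polynomials $f-\pi f$ generate that ideal, since they generate an ideal of colength at most $N$.

Conversely, suppose that the $M_u$ commute. They make $P_{\leq r}$ a cyclic $P$-module $P/J$, in which $f\cdot1=\pi f$ for $\deg f\leq r+1$. For such $f$ and for $g\in P_{\leq r}$, self-adjointness gives $\Lambda((fg)\cdot 1)=\Lambda(\pi f\cdot g)=\lambda(fg)$. Thus $h\mapsto\Lambda(h\cdot1)$ extends $\lambda$ and kills $J$. So $J$ defines a minimal apolar scheme that maps to $a$.

The $M_u$ commute if and only if $\Lambda(M_ug\cdot M_{u'}h)$ is always symmetric in $u,u'$. When $g$ or $h$ has degree less than $r$, this number is $\lambda(uu'gh)$. So the condition is that the form $\Lambda(\pi f\cdot\pi g)$ on $P_{r+1}$ be Hankel. We compute this form.

The form $\hat f$ is harmonic, so $\Lambda(\hat f\,T_{r-1})=0$. The polynomial $f^\flat=\hat f-f\in P_{\leq r}$ has only terms of weight at least $r+1$. Hence $\Lambda(f^\flat P_r)=0$ and $\Lambda(f^\flat g^\flat)=0$. It follows that $\lambda(\hat fh)=a(fh_r)$ for $h\in P_{\leq r}$, where $h_r$ is the part of degree $r$ of $h$. By Lemma \ref{kernel} we get $\pi\hat f=k_af$, that is, $\pi f=k_af-f^\flat$. Since $(f^\flat)_r=Df$,
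$$\Lambda(\pi f\cdot\pi g)=a\bigl(f\,(k_ag)_r\bigr)-a(fDg)-a(gDf)=\Phi_a(f,g).$$

Finally, a minimal apolar scheme lies in $\AAA^n$ exactly when $I_{\Gamma,r+1}$ is a complement to $tT_r$. These complements form an affine open subset of the Grassmannian of $T_{r+1}$. The map $a\mapsto\{\hat f-k_af\}$ into it is affine linear and injective. So the image of $Y$ is closed there and equals the intersection of this open set with $X(n,r)$.
\end{proof}

The point $a=0$ lies in $Y$. Its ideal is weighted homogeneous, so its scheme is supported at $p$, and its functional is $\Lambda$ extended by zero. This is the tautological scheme $\Gamma_0(p)$. The forms $\hat f$ are precisely the harmonic forms of degree $r+1$ all of whose terms have weight at least $r+1$. This space is preserved by the stabilizer of $p$, so $\Gamma_0(p)$ does not depend on the chart.

\begin{proposition}\label{points}
Let $v_1,\dots,v_s\in\AAA^n$ be pairwise conjugate points of $\mathbb T_p\setminus Q^{-1}$. Then
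\begin{equation}\label{apoints}
a=\sum_{i=1}^s\frac{\delta_{v_i}}{K(v_i,v_i)}
\end{equation}
lies in $Y$, and its scheme contains $p,v_1,\dots,v_s$.
\end{proposition}
\begin{proof}
The functional $a$ kills the multiples of $w$, so the second term of \eqref{Phi} is zero. By conjugacy the first term is $\sum_i(fg)(v_i)/K(v_i,v_i)$, which is Hankel. At a point $v$ with $w=0$, the generator $\hat f-k_af$ has the value
$$f(v)-\sum_i\frac{K(v,v_i)}{K(v_i,v_i)}f(v_i).$$
This is zero for $v=p$ and for $v=v_j$.
\end{proof}

The case $s=1$ already produces a scheme that is not supported on $Q^{-1}$.

\begin{corollary}\label{conjfalse}
For all $n,r\geq 2$ the variety $X(n,r)$ is strictly larger than the orbit of the tautological scheme. Thus \cite[Conjecture 2.3]{KKR} fails for every pair $(n,r)$ to which it applies.
\end{corollary}

Most of the coordinates on $Y$ are determined by the others.

\begin{lemma}\label{determined}
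Let $1\leq l\leq 2r+1$, and let $a,a'\in Y$ agree on all monomials of degree less than $l$ in $w$. Then they agree on the monomials of degree $l$ in $w$ in each of the cases
$$l\geq3;\qquad l=2,\ n\geq3;\qquad l=1,\ n\geq4.$$
If $l=1$, $n=3$ and $\rho_0=xy$, they agree on these monomials with the possible exception of $x^{2r}w$ and $y^{2r}w$.
\end{lemma}
\begin{proof}
Put $\beta(h)=(a-a')(hw^l)$ for $h\in\CC[z]_{2r+1-l}$. Let $c+d=l+1$ with $1\leq c,d\leq r+2$, and let $g,g'\in\CC[z]$ be forms of degrees $r+2-c$ and $r+2-d$. Evaluate $\Phi_{a'}-\Phi_a$ on $(gw^{c-1},g'w^{d-1})$. The quadratic terms cancel, so
$$B=\beta\Bigl(\frac{g'\Delta g}{c}+\frac{g\Delta g'}{d}\Bigr)$$
depends only on the product $gg'$, and in particular not on $(c,d)$.

Suppose that $l\geq3$. Take for $g,g'$ powers of a linear form $u$ with $\Delta(u^2)=2$. Then
$$B=\Bigl(\frac{(r+1)(r+2)(l+1)}{cd}+l-4r-5\Bigr)\beta(u^{2r+1-l}).$$
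Since $4\leq l+1\leq 2r+2$, the product $cd$ takes at least two values. So $\beta$ kills the power of a general linear form, and $\beta=0$.

Suppose that $l\leq2$ and $n\geq3$. Let $x,y$ be linear forms in $z$ with $\Delta(x^2)=\Delta(y^2)=0$ and $\Delta(xy)=1$, so that $\Delta=\partial_x\partial_y$ on $\CC[x,y]$. Take $c=1$, $d=l$, $g=x^iy^{r+1-i}$ and $g'=x^jy^{r+2-l-j}$, with $\sigma=i+j$ between $1$ and $2r+2-l$. Then
$$B=\Bigl(i(r+1-i)+\frac{j(r+2-l-j)}{l}\Bigr)\beta(x^{\sigma-1}y^{2r+2-l-\sigma}).$$
For fixed $\sigma$ the bracket is a strictly concave function of $i$. If $2\leq\sigma\leq 2r+1-l$, at least three values of $i$ are allowed, so the bracket is not constant. For the two extreme values of $\sigma$ it takes the values $r$ and $(r+1-l)/l$, which differ when $l=2$. Hence $\beta$ vanishes on $\CC[x,y]_{2r-1}$ if $l=2$, and on $xy\,\CC[x,y]_{2r-2}$ if $l=1$.

If $l=1$ and $n\geq4$, then for fixed $x$ the admissible $y$ span all linear forms in $z$. So the equations $\beta(x^{2r-1}y)=0$ imply $\beta(x^{2r})=0$, and likewise $\beta(y^{2r})=0$. A general linear form in $z$ lies in some plane $\langle x,y\rangle$, and the lemma follows.
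\end{proof}

\section{The variety of minimal schemes apolar to a power of a ternary quadric}\label{secternary}

Let $n=2$ and $r\geq3$. In a chart we have $\rho=z^2-wt$ and $K_0=Nz^r\otimes z^r$. We write $a_l=a(z^{2r+1-l}w^l)$.

\begin{lemma}\label{cycle}
A minimal apolar scheme in $\PP^2$ is determined by its underlying cycle.
\end{lemma}
\begin{proof}
By Lemma \ref{determined} the scheme is determined by $a_0,a_1,a_2$. By Proposition \ref{chart},
$$\Lambda_\Gamma(z^{2r+1}w)=\Phi_a(z^{r+1},z^rw)=Na_0a_1-\tfrac18r(3r+1)a_2.$$
Expand $\rho^r=(z^2-w)^r$ in Lemma \ref{frobenius}(4), and recall that $\Lambda$ is concentrated in weight $2r$. We find
$$\tr z=Na_0,\qquad \tr w=Na_1,\qquad \tr (zw)=N\bigl(Na_0a_1-\tfrac38r(r+3)a_2\bigr).$$
These traces depend only on the cycle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{classification} for $n=2$]
By Proposition \ref{designs} the scheme contains a point $p\in Q^{-1}$. By Lemma \ref{frobenius} its other points lie on $\mathbb T_p\setminus Q^{-1}$, and are reduced and pairwise conjugate. The formula for $K_0$ shows that no two such points are conjugate. So the cycle is $Np$ or $(N-1)p+v$ with $v\in\mathbb T_p\setminus\{p\}$. The first is the cycle of $\Gamma_0(p)$, and the others occur by Proposition \ref{points}. Uniqueness is Lemma \ref{cycle}.
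\end{proof}

\begin{proof}[Proof of Theorem \ref{ternary}]
The Pl\"ucker point of $\Gamma_0(p)$ is fixed by a Borel subgroup of the double cover $SL_2$ of $SO(V)$. Its maximal torus acts on the generator $\hat f$, $f=z^{r+1-l}w^l$, with weight $2l$. So the tautological schemes form a rational normal curve $\mathcal C$ of degree $\sum_{l=0}^{r+1}2l=(r+1)(r+2)$.

Work in a chart with origin $p$. The tautological scheme at $(z,w)=(s,s^2)$ has $a_0=s$ by the trace formula. By equivariance for the torus, $a_l$ is a constant multiple of $s^{l+1}$. Hence $\mathcal C$ is tangent at $\Gamma_0(p)$ to the $a_0$-axis. Along this axis only the generator with $f=z^{r+1}$ varies, and it varies linearly. So the axis is the tangent line $\ell_p$ of $\mathcal C$ in the Pl\"ucker space, with one point removed.

By \eqref{apoints}, the axis consists of $\Gamma_0(p)$ and the schemes $\Gamma(p;v)$ with $v$ in the chart. For the remaining point $v\in\mathbb T_p$, another chart shows that $\Gamma(p;v)\in\ell_p$, so this is the missing point. Therefore $X^\circ(2,r)$ is the union of the lines $\ell_p$, which is closed.
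\end{proof}

\section{Minimal schemes apolar to a power of a quaternary quadric}\label{secquaternary}

Let $n=3$. We use charts with coordinates $x,y,w,t$ and $\rho=xy-wt$. The two lines of $Q^{-1}$ through $p$ are $\{y=w=0\}$ and $\{x=w=0\}$. For $t=t'=0$ the series \eqref{defK} is $(1-xy's)^{-2}(1-yx's)^{-2}$, so
\begin{equation}\label{K0}
K_0=\sum_{k=0}^r(k+1)(r+1-k)\,x^ky^{r-k}\otimes x^{r-k}y^k.
\end{equation}
Give $x,y,w,t$ the \emph{bidegrees} $(1,0),(0,1),(1,1),(0,0)$. A monomial of bidegree $(i,j)$ has weight $i+j$. We call $i$ its first degree and $j$ its second degree. The tensor $K$ has total bidegree $(r,r)$. By invariance under the maximal torus, $\Lambda$ is concentrated in bidegree $(r,r)$. Lemma \ref{frobenius}(4) therefore gives
\begin{equation}\label{trx}
\tr x=N\,a(x^{r+1}y^r).
\end{equation}

\subsection{Two families of local schemes}
For a polynomial $\varphi(\zeta)$, let $[\varphi]_m$ be its coefficient of $\zeta^m$. Let $\varepsilon\in P_{2r+1}^*$ be the functional that extracts the coefficient of $x^{2r}w$.

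\begin{proposition}\label{special}
For $\varphi=\varphi_1\zeta^3+\varphi_2\zeta^5+\dots+\varphi_r\zeta^{2r+1}$ define $a_\varphi\in P_{2r+1}^*$ by
$$a_\varphi(x^iy^jw^l)=\frac{[\varphi^{l+1}]_{i-j}}{l+1}.$$
The functionals $a_\varphi+\gamma\varepsilon$, with $\gamma\in\CC$, form a closed subvariety $A_1\cong\AAA^{r+1}$ of $Y$. It consists precisely of those $a\in Y$ for which
\begin{equation}\label{A1}
a(x^{2r+1-j}y^j)=0\ \text{ for all } j\geq r,\qquad a(y^{2r}w)=0.
\end{equation}
Every scheme in $A_1$ is supported at $p$.
\end{proposition}
\begin{proof}
We first show that $a_\varphi\in Y$. Let $f=x^iy^jw^{c-1}$ and $g=x^{i'}y^{j'}w^{d-1}$ have degree $r+1$. Put $\mu=i-j$, $\mu'=i'-j'$, $m=\mu+\mu'$ and $R=r+2$. By \eqref{K0}, the first term of $\Phi_{a_\varphi}(f,g)$ is
\begin{equation}\label{convolution}
\frac1{4cd}\sum_e(R^2-e^2)[\varphi^c]_{\mu+e}[\varphi^d]_{\mu'-e},
\end{equation}
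summed over $|e|\leq r$ with $e\equiv r\pmod 2$. We may sum over all integers $e$. Indeed, the terms of the wrong parity vanish because $\varphi$ is odd, and those with $|e|\geq r+2$ vanish because $\mu,\mu'\leq r+1$.

With $\alpha=\mu+e$ and $\beta=\mu'-e$ we have $-e^2=(\alpha-\mu)(\beta-\mu')$. Let $\theta=\zeta\,d/d\zeta$. Summing over $\alpha+\beta=m$,
$$\sum\alpha[\varphi^c]_\alpha[\varphi^d]_\beta=\frac{cm}{c+d}[\varphi^{c+d}]_m,\qquad
\sum\alpha\beta[\varphi^c]_\alpha[\varphi^d]_\beta=cd\,[\varphi^{c+d-2}(\theta\varphi)^2]_m.$$
Therefore \eqref{convolution} equals
$$\frac14[\varphi^{c+d-2}(\theta\varphi)^2]_m+\Bigl(\frac{R^2-\mu^2}{c}+\frac{R^2-\mu'^2}{d}\Bigr)\frac{[\varphi^{c+d}]_m}{4(c+d)}.$$
On the other hand,
$$a_\varphi(fDg+gDf)=\Bigl(\frac{ij}c+\frac{i'j'}d\Bigr)\frac{[\varphi^{c+d}]_m}{c+d}.$$
Since $R=i+j+c$, we have $R^2-\mu^2=4ij+c(2R-c)$, and similarly for $g$. We conclude that
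$$\Phi_{a_\varphi}(f,g)=\frac14[\varphi^{c+d-2}(\theta\varphi)^2]_m+\frac{4R-c-d}{4(c+d)}[\varphi^{c+d}]_m,$$
which depends only on $fg$.

If $a_\varphi(x^iy^jw^l)\neq0$, then $i-j\geq3(l+1)$, and so $j+l<r$. Thus $a_\varphi$ is concentrated in second degrees less than $r$. So is $\varepsilon$, because $r\geq2$. In particular both kill the multiples of $y^r$. The only monomial of degree $r$ in $x,y$ that divides $x^{2r}w$ is $x^r$, and $K_0$ pairs it with $y^r$. Hence
$$\Phi_{a_\varphi+\gamma\varepsilon}(f,g)=\Phi_{a_\varphi}(f,g)-\gamma\,\varepsilon(fDg+gDf).$$
On monomials the last term vanishes unless $fg=x^{2r+1}y$. This product has only one factorization into two monomials of degree $r+1$, up to order. So $a_\varphi+\gamma\varepsilon\in Y$.

These functionals satisfy \eqref{A1}. Their values on $x^{r+1+k}y^{r-k}$, $1\leq k\leq r$, and on $x^{2r}w$ are $\varphi_k$ and $\gamma+\frac12[\varphi^2]_{2r}$. These $r+1$ values can be prescribed arbitrarily, and they are coordinates on $A_1$. By Lemma \ref{determined}, every solution of \eqref{A1} in $Y$ lies in $A_1$.

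Finally let $a\in A_1$. As $a$ is concentrated in second degrees less than $r$, the map $k_a$ strictly raises the second degree. For $u\in\{x,y,w\}$, the multiplication operator $M_u$ is thus the sum of the operator for $\Gamma_0(p)$, which is bihomogeneous of the bidegree of $u$, and an operator that strictly raises the second degree. So $M_u$ strictly raises $(j,i)$ in the lexicographic order, and it is nilpotent.
\end{proof}

Exchanging $x$ and $y$ gives a second family $A_2$. The functionals in $A_1$ are concentrated in bidegrees $(i,j)$ with $i>j$, and those in $A_2$ in bidegrees with $i<j$. So $A_1\cap A_2=\{\Gamma_0(p)\}$.

\subsection{Newton polygons}
A functional $\lambda$ on $P$ is a possibly infinite sum of bihomogeneous parts $\lambda_{ij}$. The pairs $(i,j)$ with $\lambda_{ij}\neq0$ are the \emph{bidegrees of $\lambda$}. When they are finite in number, their convex hull is the \emph{Newton polygon} of $\lambda$. If a linear function $\ell$ on $\RR^2$ attains a maximum on the bidegrees of $\lambda$, let $\lambda^\ell$ be the sum of the parts at which it does so. We call $\lambda$ \emph{isotropic} if
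$$(\lambda\otimes\lambda)(K\cdot f\otimes g)=0\qquad\text{for all } f,g\in P.$$

\begin{lemma}\label{faces}
\begin{enumerate}
\item If $\lambda$ is isotropic, then so is $\lambda^\ell$.
\item If $\lambda=\Lambda_{\Gamma'}$ as in Lemma \ref{frobenius}, and the maximum of $\ell$ exceeds $\ell(r,r)$, then $\lambda^\ell$ is isotropic.
\item If $\lambda=\lambda_{ij}\neq0$ is isotropic, then $i<r$ or $j<r$.
\item Let $\lambda=\lambda_{ij}\neq0$ kill $P_{\leq2r}$. If $j<r$, then $\lambda$ is nonzero on a monomial divisible by $x^r$. If $i<r$, it is nonzero on a monomial divisible by $y^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be the maximum of $\ell$, let $f,g$ be monomials, and let $b$ be the bidegree of $fg$. The number $(\lambda^\ell\otimes\lambda^\ell)(K\cdot f\otimes g)$ vanishes unless $\ell(b)+\ell(r,r)=2m$, and in that case it equals $(\lambda\otimes\lambda)(K\cdot f\otimes g)$. This proves (1). In (2) the latter number is $\lambda(fg)$, which is zero because $\ell(b)>m$.

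For (3) and (4), choose a monomial $h=x^{i-l}y^{j-l}w^l$ with $\lambda(h)\neq0$. Suppose that $i,j\geq r$, and put $d=\min(l,r)$. Then both $x^{r-d}w^d$ and $y^{r-d}$ divide $h$. Let $f$ and $g$ be the two quotients. Only the part of $K$ of bidegree $(r,d)$ in the first factor and $(0,r-d)$ in the second contributes to $(\lambda\otimes\lambda)(K\cdot f\otimes g)$. By \eqref{Kfacts}, setting $x'=w'=0$ in $K$ gives a nonzero multiple of $(xy'-w)^r$. So that part is a nonzero multiple of $x^{r-d}w^d\otimes y^{r-d}$, and we obtain a nonzero multiple of $\lambda(h)^2$. This proves (3).

In (4) we have $(i-l)+j=\deg h\geq2r+1$. So $j<r$ implies $i-l>r$. The other case is symmetric.
\end{proof}

The next lemma is the heart of the classification.

\begin{lemma}\label{key}
Let $\lambda\neq0$ be an isotropic functional with finitely many bidegrees and with $\lambda(P_{\leq2r})=0$. Then its Newton polygon does not meet the diagonal $\{i=j\}$. Either all bidegrees of $\lambda$ have $j<r$, or all have $i<r$.
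\end{lemma}
\begin{proof}
The second statement follows from the first, by Lemma \ref{faces}(1) and (3) applied to the vertices. Suppose that the first fails. Among the counterexamples whose bidegrees lie in a fixed large square, choose $\lambda$ so that the lowest diagonal point $(\tau,\tau)$ of its polygon is as low as possible. This can be done because only finitely many polygons occur. All bidegrees satisfy $i+j\geq2r+1$, since $\lambda$ kills $P_{\leq2r}$. So $\tau>r$.

\emph{Step 1: reduction to a segment.}
By Lemma \ref{faces}(1) we may replace the polygon by its smallest face that contains $(\tau,\tau)$. By Lemma \ref{faces}(3) this face is not a vertex. So it is a segment that crosses the diagonal at an interior point. Let its ends be $(i_1,j_1)$ and $(i_2,j_2)$, with $i_1<j_1$ and $i_2>j_2$. Again by Lemma \ref{faces},
\begin{equation}\label{ends}
i_1<r,\quad j_2<r,\qquad\text{and hence}\qquad j_1\geq r+2,\quad i_2\geq r+2.
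\end{equation}
In particular the segment has negative slope.

\emph{Step 2: invariance.}
Let $\vartheta=x\partial_x+y\partial_y+w\partial_w$, and consider the operators
$$E_1=w\partial_x+y(2r-\vartheta),\qquad E_2=w\partial_y+x(2r-\vartheta),$$
of bidegrees $(0,1)$ and $(1,0)$. On power series at $p$, regarded as local sections of $\mathcal O(2r)$, the operator $\exp E_1$ is the substitution
$$(x,y,w,t)\mapsto(x+w,\,y,\,w,\,t+y).$$
This is an isometry that fixes $p$, so it preserves $K$ and $T_{2r}=P_{\leq2r}$. The functional $\lambda$ and its isotropy extend to power series. Hence $\lambda\circ\exp E_1$ also satisfies the hypotheses of the lemma, and its bidegrees lie in the same square.

If $\lambda\circ E_1\neq0$, then the polygon of $\lambda\circ\exp E_1$ contains our segment and a point strictly below the line that it spans. It then contains $(\tau-\epsilon,\tau-\epsilon)$ for small $\epsilon>0$, contrary to the choice of $\lambda$. So $\lambda\circ E_1=0$, and in the same way $\lambda\circ E_2=0$. The same then holds for each part $\lambda_{ij}$.

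\emph{Step 3: reduction to a binary form.}
Let $(i,j)$ be an end of the segment. For $h$ of bidegree $(i-1,j-1)$ we have
$$E_1(xh)-E_2(yh)=(i-j)wh.$$
So $\lambda_{ij}$ kills the multiples of $w$, and $\lambda(x^iy^j)\neq0$. Modulo $w$, the element $(2r+1-i-j)x^iy^j$ equals $E_2(x^{i-1}y^j)$ if $i>0$, and $E_1(x^iy^{j-1})$ if $j>0$. Hence $i+j=2r+1$. Thus $\lambda$ is concentrated in weight $2r+1$. A monomial of this weight that is divisible by $w$ has degree at most $2r$. So $\lambda$ is a functional on $\CC[x,y]_{2r+1}$, extended by zero.

\emph{Step 4: the contradiction.}
By Sylvester's theorem \cite[Theorem 1.44]{IK}, the annihilator of $\lambda$ in $\CC[x,y]$ is generated by two forms $g_1,g_2$ whose degrees add up to $2r+3$. Say $\deg g_1\leq r+1<\deg g_2$. Isotropy now means that $K_0$ is zero in $(\CC[x,y]/(g_1))_r^{\otimes2}$. So $K_0(u,u')=0$ for any two zeros $u,u'$ of $g_1$, equal or not. But $K_0(u,u)=N(xy)^r(u)$ and $K_0((1,0),(0,1))\neq0$. Therefore $g_1$ is a power of $x$ or a power of $y$, up to a scalar. Then $\lambda$ kills all multiples of $x^{r+1}$ or all multiples of $y^{r+1}$. This contradicts \eqref{ends}.
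\end{proof}

\subsection{The classification}
We treat in turn the local schemes, the schemes with two points on $Q^{-1}$, and the schemes with points outside $Q^{-1}$.

\begin{proposition}\label{local}
The minimal apolar schemes supported at $p$ are those in $A_1\cup A_2$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be supported at $p$. The functional $\Lambda_\Gamma$ has finitely many bidegrees. One of them is $(r,r)$, and the others satisfy $i+j\geq2r+1$. Let $(\tau,\tau)$ be the highest diagonal point of its polygon, and suppose that $\tau>r$. The smallest face that contains $(\tau,\tau)$ is a vertex or a segment transverse to the diagonal, so it does not contain $(r,r)$. The part of $\Lambda_\Gamma$ on this face therefore kills $P_{\leq2r}$, and it is isotropic by Lemma \ref{faces}(2). This contradicts Lemma \ref{key}.

So the bidegrees other than $(r,r)$ all lie strictly on one side of the diagonal, say in $\{i>j\}$. Since $\tr x=0$, formula \eqref{trx} now shows that \eqref{A1} holds.
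\end{proof}

\begin{proposition}\label{onepoint}
The support of a minimal apolar scheme $\Gamma$ contains exactly one point of $Q^{-1}$.
\end{proposition}
\begin{proof}
It contains at least one by Proposition \ref{designs}. Suppose that it contains two. By Lemma \ref{frobenius}(3) they span a line $L\subset Q^{-1}$, and $\Gamma$ is supported on the intersection of their tangent planes, which is $L$. Let $m$ be the largest integer such that $\mathcal I_L^m$ does not vanish on $\Gamma$. We claim that $m\leq r$.

Assume that $m>r$. Choose a point $p_1\in\Gamma$ at which $\mathcal I_L^m\mathcal O_\Gamma\neq0$, and another point $p_2\in\Gamma$. Choose coordinates $(x:y:w:t)$ with $\rho=xy-wt$ such that
$$p_1=(0:0:0:1),\qquad p_2=(1:0:0:0),\qquad L=\{y=w=0\}.$$
Let $\Gamma_2$ be the component at $p_2$, and let $\Gamma_1=\Gamma\setminus\Gamma_2$. Then $\Gamma_1$ lies in the chart $t=1$. By Lemma \ref{frobenius}(1), the largest second degree of $\Lambda_{\Gamma_1}$ is $m$. Let $i$ be the least integer such that $(i,m)$ is a bidegree of $\Lambda_{\Gamma_1}$, and let $\lambda$ be the corresponding part. By Lemma \ref{faces}(2) and (1) it is isotropic, so $i<r$ by Lemma \ref{faces}(3).

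The scheme $\Gamma_2$ is supported at the origin of the chart $(\tilde x,\tilde y,\tilde w,\tilde t)=(t,-w,-y,x)$. There $\Lambda_{\Gamma_2}$ has finitely many bidegrees, all with second degree at most $m$. If some have second degree $m$, the same argument applies to the one among them with the largest first degree. So they all have first degree less than $r$. A monomial in $T_{2r}$ of bidegree $(i,m)$ in the first chart has bidegree $(2r-i,m)$ in the second, and $2r-i>r$. Hence $\Lambda_{\Gamma_2}$ kills it. So does $\Lambda$, since $m\neq r$, and therefore so does $\Lambda_{\Gamma_1}$.

Thus $\lambda(P_{\leq2r})=0$. By Lemma \ref{faces}(4), $y^r$ does not vanish on $\Gamma_1$. But $K(p_2,\cdot)$ is a nonzero multiple of $y^r$, and it vanishes on $\Gamma_1$ by Lemma \ref{frobenius}(3). This proves the claim.

Now choose a chart that contains all of $\Gamma$ and in which $L=\{y=w=0\}$. After an isometry $(x,y,w,t)\mapsto(x+\alpha t,y,w+\alpha y,t)$ we may assume that $\tr x=0$. As $(y,w)^{r+1}$ vanishes on $\Gamma$, the conditions \eqref{A1} hold. So $\Gamma$ is local by Proposition \ref{special}, a contradiction.
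\end{proof}

\begin{proposition}\label{nonlocal}
Let $\Gamma\subset\AAA^3$ be a minimal apolar scheme with support $\{p,v_1,\dots,v_s\}$, where $s\geq1$. Then its point of $Y$ is given by \eqref{apoints}, and $s\leq2$.
\end{proposition}
\begin{proof}
By Proposition \ref{onepoint} and Lemma \ref{frobenius} we have $v_k=(x_k,y_k,0)$ with $x_ky_k\neq0$, and
$$\Lambda_\Gamma=\Lambda_p+\sum_k\frac{\delta_{v_k}}{K(v_k,v_k)},$$
where $\Lambda_p$ belongs to the component at $p$. For the first claim it suffices to show that the largest weight $m$ that occurs in $\Lambda_p$ is at most $2r$.

Suppose that $m>2r$, and let $\lambda$ be the part of $\Lambda_p$ of weight $m$. It is isotropic by Lemma \ref{faces}(2). A monomial of weight $m$ and degree at most $2r$ is divisible by $w$, so it is killed by the $\delta_{v_k}$ as well as by $\Lambda$. Hence $\lambda(P_{\leq2r})=0$. By Lemma \ref{key} we may assume that all bidegrees of $\lambda$ have $j<r$. Let $(i,j)$ be the one with the least $i$. By Lemma \ref{faces}(4) there is a monomial $x^rh$ of bidegree $(i,j)$ with $\lambda(x^rh)\neq0$.

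We have $2(v_1,\cdot)=y_1x+x_1y-w$. So all terms of $K(v_1,\cdot)$ have weight at least $r$, and $x^r$ occurs among them by \eqref{Kfacts}. Every term of $K(v_1,\cdot)h$ other than $x^rh$ has weight greater than $m$, or has weight $m$ and first degree less than $i$. Hence $\Lambda_p(K(v_1,\cdot)h)\neq0$. This contradicts Lemma \ref{frobenius}(3).

It remains to exclude three pairwise conjugate points $v_1,v_2,v_3$. Put $u_k=x_k/y_k$. By \eqref{K0} the numbers $u_1/u_2$, $u_2/u_3$, $u_3/u_1$ are roots of $G(u)=\sum_{k=0}^r(k+1)(r+1-k)u^k$. With $R=r+2$ one has
$$(1-u)^3G(u)=(u^R-1)(u+1)-R(u^R+1)(u-1).$$
Since $G(1)\neq0$, a root $u$ of $G$ satisfies $u\neq1$, $u^R\neq1$ and
$$\chi(u^R)=\chi(u)/R,\qquad\text{where }\chi(u)=\frac{u+1}{u-1}.$$
If $\alpha\beta\gamma=1$ and no factor equals $1$, then
$$\chi(\alpha)\chi(\beta)+\chi(\beta)\chi(\gamma)+\chi(\gamma)\chi(\alpha)=-1.$$
Applying this to the three roots and to their $R$-th powers gives $-1=-1/R^2$, which is false.
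\end{proof}

\begin{proof}[Proof of Proposition \ref{classification} for $n=3$]
Part (1) follows from Lemma \ref{frobenius} and Propositions \ref{onepoint} and \ref{nonlocal}. Part (3) follows from Propositions \ref{special} and \ref{local}. Uniqueness in (2) follows from Proposition \ref{nonlocal}. The scheme of Proposition \ref{points} contains $p,v_1,\dots,v_s$. A further point $v$ is possible only if $s=1$, and then Proposition \ref{nonlocal} would give $\delta_v=0$ on $P_{2r+1}$, although $v\neq p$. This proves existence.
\end{proof}

\subsection{The components}

\begin{proof}[Proof of Theorem \ref{quaternary}]
For $k=1,2$ let $\Sigma_k=SO(V)\cdot A_k$. The stabilizer of $p$ in $SO(V)$ is connected and preserves $A_1\cup A_2$, so it preserves each $A_k$. Hence $\Sigma_k$ is a homogeneous bundle over $Q^{-1}$ with fibre $A_k$. It is irreducible of dimension $r+3$, and $\Sigma_1\cap\Sigma_2$ is the surface of tautological schemes.

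The $r$ roots of $C_r^2$ are simple and symmetric about $0$, so they have $\lceil r/2\rceil$ distinct squares $\xi$. Let $Z_\xi$ be the set of schemes $\Gamma(p;v_1,v_2)$ with $(v_1,v_2)^2=\xi\rho(v_1)\rho(v_2)$. In a chart with origin $p$ this condition reads
$$u_1/u_2+u_2/u_1+2=4\xi.$$
After ordering the two points suitably, it says that $u_1/u_2$ has a fixed value. Such pairs form an irreducible threefold, which maps to $Y$ by \eqref{apoints} with finite fibres. The set $Z_\xi$ is swept out by its image under $SO(V)$. Since a scheme determines its point $p$, the set $Z_\xi$ is irreducible and constructible of dimension $3+2=5$.

The summand of $v_2$ in \eqref{apoints} is homogeneous of degree one in $(x_2,y_2)$. So $\Gamma(p;v_1,v_2)$ tends to $\Gamma(p;v_1)$ when $v_2$ moves to $p$ along a line. Hence every $\Gamma(p;v_1)$ lies in the closure of each $Z_\xi$. By Proposition \ref{classification},
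$$X(3,r)=\overline{\Sigma_1}\cup\overline{\Sigma_2}\cup\bigcup_\xi\overline{Z_\xi}.$$

None of these sets is contained in another. The $Z_\xi$ are disjoint and have the same dimension, and $\dim(\Sigma_1\cap\Sigma_2)=2$. The set $\Sigma_k$ is disjoint from $Z_\xi$ and has dimension at least $5$, so it does not lie in $\overline{Z_\xi}$. Finally, being supported on $Q^{-1}$ is a closed condition on $Y$, so $Z_\xi$ does not lie in $\overline{\Sigma_k}$.
\end{proof}

\section{The dimension for quadrics in five or more variables}\label{secdimension}

Let $n\geq4$. The charts cover $X^\circ(n,r)$ and give isomorphic varieties $Y$, so $\dim X(n,r)=\dim Y$.

\subsection{A fixed number of variables}

\begin{proof}[Proof of \eqref{bounds}]
By Lemma \ref{determined}, restriction to $\CC[z]_{2r+1}$ is injective on $Y$. This is the upper bound.

For the lower bound write $\rho_0=xy+\rho_1(z')$, where $z'$ stands for $n-3$ variables. Let $a$ be any functional that is nonzero only on monomials $x^iy^jz'^\alpha$ with $i-j\geq r+1$. The second term of \eqref{Phi} vanishes. Since $K_0$ is invariant under $(x,y)\mapsto(sx,s^{-1}y)$, the first term vanishes on monomials $f,g$ unless $f=g=x^{r+1}$. So $a\in Y$. The dimension of this linear space is the number of pairs $(j,\alpha)$ with $2j+|\alpha|\leq r$, which is at least $\frac12\binom{r+n-2}{n-2}$.
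\end{proof}

\subsection{A fixed exponent}
We now fix $r$. The implied constants depend only on $r$. Call a subspace $\mathcal B\subset P_{2r+1}^*$ \emph{null} if
$$(b\otimes b')(K_0\cdot f\otimes g)=0\qquad\text{for all } b,b'\in\mathcal B\text{ and } f,g\in P_{r+1}.$$
For the exponent $1$ the basic example is the space of cubics on an isotropic subspace, used in \cite{BDS}. For higher exponents the largest null subspaces are governed by Kleitman's diameter theorem \cite{Kl}, see also \cite[Theorem 1.1]{HKP}. In the case we need, it states that a subset of $\{0,1\}^{2r+1}$ in which any two vectors differ in at most $r-1$ places has at most $c_r$ elements.

\begin{lemma}\label{null}
Let $m=\lfloor(n-1)/2\rfloor$. Every null subspace has dimension at most $c_r\binom m{2r+1}+O(n^{2r})$, and $Y$ contains a linear space of dimension $c_r\binom m{2r+1}$.
\end{lemma}
\begin{proof}
Write $\rho_0=x_1y_1+\dots+x_my_m$, plus one square if $n$ is even. The torus $(\CC^*)^m$ acts by $(x_i,y_i)\mapsto(s_ix_i,s_i^{-1}y_i)$ and preserves $K_0$. Call a monomial \emph{transversal} if it is a product of variables $x_i$ and $y_i$ with distinct indices. A transversal monomial of degree $d$ spans its weight space in $P_d$. All but $O(n^{2r})$ monomials of degree $2r+1$ are transversal.

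By invariance, $K_0$ pairs a transversal monomial of degree $r$ only with the monomial obtained by exchanging all $x_i$ and $y_i$. The coefficient is nonzero by \eqref{Kfacts}, since no multiple of $\rho_0$ involves a transversal monomial. Let $h,h'$ be transversal of degree $2r+1$, with coefficient functionals $\varepsilon_h,\varepsilon_{h'}$. We say that $h$ and $h'$ \emph{clash} at $i$ if one contains $x_i$ and the other $y_i$. It follows that $(\varepsilon_h\otimes\varepsilon_{h'})(K_0\cdot f\otimes g)=0$ for all $f,g$ if and only if $h$ and $h'$ clash at fewer than $r$ indices.

The null subspaces of a given dimension form a closed torus-invariant subset of a Grassmannian. By Borel's fixed point theorem it suffices to bound a torus-invariant null subspace. By Kleitman's theorem, such a subspace contains at most $c_r$ of the $\varepsilon_h$ for each set of $2r+1$ indices. This proves the first claim.

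If $r=2s+1$, consider the transversal monomials of degree $2r+1$ with at most $s$ factors $y_i$. If $r=2s+2$, consider those with at most $s$ factors $y_i$ apart from the factor of lowest index. In both cases there are $c_r\binom m{2r+1}$ of them. In the first case two of them clash at no more than $2s$ indices. In the second case, a clashing index other than the lowest clashing index is the lowest index of neither monomial, so there are no more than $2s+1$ clashes. The $\varepsilon_h$ therefore span a null subspace. Its elements $a$ kill the multiples of $w$, so they satisfy $\Phi_a=0$.
\end{proof}

To bound $Y$ from above we show that, up to a small codimension, a suitable tangent space is null. The idea of fixing the products with a few generators, and letting associativity control the rest, goes back to Sims \cite{Si}. It was applied to commutative algebras by Poonen \cite{Po}. We need a lemma on bilinear maps. Its last step is the tangent space argument that compares geometric rank and slice rank, cf.\ \cite{CM}.

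\begin{lemma}\label{bilinear}
Let $\psi:U\times W\to W$ be a bilinear map of finite-dimensional spaces, and let $\sigma,\tau$ be positive integers with $\sigma\tau>\dim W$. There are subspaces $U_1,U_2\subset U$ and $W_1,W_2,W_3\subset W$ with
$$\dim U_1,\ \operatorname{codim}U_2\leq\sigma,\qquad \dim W_1,\ \operatorname{codim}W_2,\ \dim W_3\leq\sigma+\tau,$$
such that $\psi(U_2,W_2)\subset\langle\psi(U_1,W_1)\rangle+W_3$.
\end{lemma}
\begin{proof}
For any $u_1,\dots,u_\sigma\in U$ and $g_1,\dots,g_\tau\in W$, one of the vectors $\psi(u_i,g_j)$ lies in the span of the others. Some fixed pair $(i,j)$ works for all tuples in a dense open set. Fix the other $u$'s and $g$'s generally, let $U_1$ and $W_1$ be their spans, and put $F_1=\langle\psi(U_1,W_1)\rangle$. For general $(u,g)$ we then have
$$\psi(u,g)\in F_1+\psi(u,W_1)+\psi(U_1,g).$$
So $\psi(u-u',g-g')\in F_1$ for some $u'\in U_1$ and $g'\in W_1$. In other words, some component $Z$ of $\{(u,g)\mid\psi(u,g)\in F_1\}$ dominates $U/U_1\times W/W_1$.

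Let $Z'$ be the closure of the image of $Z$ in $U$. It has codimension at most $\sigma$, and the fibres of $Z\to Z'$ have codimension at most $\sigma+\tau$ in $W$. So for $u\in Z'$ the map $\psi_u=\psi(u,\cdot):W\to W/F_1$ has rank at most $\sigma+\tau$. Choose a smooth point $u\in Z'$ at which this rank is maximal. The tangent space to the matrices of this rank at $\psi_u$ consists of the maps that send $\ker\psi_u$ into $\operatorname{im}\psi_u$. We may therefore take for $U_2$ the tangent space to $Z'$ at $u$, for $W_2$ the kernel of $\psi_u$, and for $W_3$ a lift of $\operatorname{im}\psi_u$.
\end{proof}

\begin{proof}[Proof of \eqref{asymptotic}]
By Lemma \ref{null} it suffices to find a null subspace of dimension at least $\dim Y-O(n^{2r+1/2})$. For $a\in P_{2r+1}^*$ define maps $P_{r+1}\to P_r$ by
$$\kappa_af=(\mathrm{id}\otimes a)(K_0\cdot1\otimes f),\qquad\psi_a=\kappa_a-D.$$
The derivative of \eqref{Phi} at $a$ in the direction $b$ is the bilinear form
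\begin{equation}\label{derivative}
(f,g)\mapsto b(f\,\psi_ag+g\,\psi_af).
\end{equation}

For each $a\in Y$ apply Lemma \ref{bilinear} to the map $P_1\times P_r\to P_r$, $(u,g)\mapsto\psi_a(ug)$, with
$$\sigma=\lceil\sqrt n\,\rceil,\qquad\tau=\lfloor\dim P_r/\sigma\rfloor+1=O(n^{r-1/2}).$$
We get a tuple of subspaces $(U_1,U_2,W_1,W_2,W_3,F)$ that satisfies the bounds of that lemma and
\begin{equation}\label{incidence}
F=\psi_a(U_1W_1)+W_3,\qquad\psi_a(U_2W_2)\subset F.
\end{equation}
The tuples vary in finitely many products of Grassmannians, each of dimension $O(n^{2r})$, and \eqref{incidence} is a constructible condition. So one tuple satisfies \eqref{incidence} on a smooth locally closed subvariety of $Y$ of dimension at least $\dim Y-O(n^{2r})$. Let $\mathcal T$ be the tangent space to this subvariety at one of its points $a$. For $b\in\mathcal T$, the form \eqref{derivative} is Hankel and $\kappa_b(U_2W_2)\subset F$.

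Choose complements $U_2'$ of $U_2$ and $W_2'$ of $W_2$. Let $\mathcal B\subset\mathcal T$ consist of the $b$ that kill
$$(U_1+U_2')P_{2r}+(W_1+W_2'+W_3)P_{r+1}.$$
This imposes $O(n^{2r+1/2})$ conditions. We show that $\mathcal B$ is null.

Let $b\in\mathcal B$, $u_1\in U_1$, $g_1\in W_1$, $u\in P_1$ and $g\in P_r$. Comparing the values of \eqref{derivative} on $(u_1g_1,ug)$ and $(u_1g,ug_1)$ gives
$$b\bigl(u_1g_1\,\psi_a(ug)+ug\,\psi_a(u_1g_1)\bigr)=b\bigl(u_1g\,\psi_a(ug_1)+ug_1\,\psi_a(u_1g)\bigr).$$
Three of the four terms are multiples of $u_1$ or of $g_1$, so $b(ug\,\psi_a(u_1g_1))=0$. By \eqref{incidence}, $b$ kills $FP_{r+1}$. On the other hand, $\kappa_b$ vanishes on $U_2'P_r+P_1W_2'$ and maps $U_2W_2$ into $F$. So $\kappa_b(P_{r+1})\subset F$. For $b,b'\in\mathcal B$ and $f,g\in P_{r+1}$ we conclude that
$$(b\otimes b')(K_0\cdot f\otimes g)=b(f\,\kappa_{b'}g)=0.$$
This proves \eqref{asymptotic}, and with it Theorem \ref{dimension}.
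\end{proof}

The last argument says nothing when $n$ is fixed and $r$ grows, because the Grassmannians that it uses are then larger than $Y$.

\begin{question}
For fixed $n\geq4$, does $\dim X(n,r)/r^{n-2}$ have a limit as $r\to\infty$, and what is it?
\end{question}

\end{document}
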